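\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Changing the signs of a Fourier series]{Representation of measurable functions by changing the signs of a trigonometric Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grigoryan asked whether there is an integrable function whose trigonometric Fourier series can be made to converge to an arbitrary function by changing the signs of its terms. We give an explicit such function, both for almost everywhere convergence and for convergence in $L^p$, $0<p<1$. For almost everywhere convergence we prove a sharp form of Menshov's representation theorem with prescribed moduli: if $c_k\downarrow 0$, then every finite measurable function is the a.e.\ sum of a series $\sum c_k(\pm\cos kx\pm\sin kx)$ if and only if $\sum c_k^2=\infty$.
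\end{abstract}

\maketitle

\section{Introduction and the main theorems}

Is there an integrable function $U$, with Fourier coefficients $a_k,b_k$, such that every function $f$ has a representation
\begin{equation}\label{question}
f(x)=\pm\frac{a_0}{2}+\sum_{k=1}^{\infty}\pm\,(a_k\cos kx+b_k\sin kx)\,?
\end{equation}
Here either $f$ is finite and measurable and the convergence is almost everywhere, or $f\in L^p$, $0<p<1$, and the convergence is in $L^p$. Such a $U$ is called \emph{universal in the sense of signs}. The problem is due to Grigoryan; see \cite{GG,Gri} for this circle of questions. We show that in both cases the answer is yes (Theorem \ref{explicit}).

The subject goes back to Menshov \cite{Men}, who proved that every a.e.\ finite measurable function is the a.e.\ sum of some trigonometric series. By a theorem of Konyagin \cite{Kon}, infinite values cannot be admitted. The representing series is far from unique, and much work has been done on how small its coefficients can be. Ivashev-Musatov \cite{IM} constructed null series whose coefficients are dominated by a given, sufficiently regular, sequence outside $\ell^2$. For later results of this kind, and for series that are universal with respect to subseries, signs or rearrangements, see \cite{GO} and the survey \cite{TO}. An upper bound for the coefficients allows arbitrarily small corrections at every frequency. In \eqref{question} this freedom is absent, since the moduli are fixed before $f$ is known. They must also be the moduli of the coefficients of a Fourier series.

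For the Walsh system, functions universal for $L^p$ in the sense of signs were constructed by Grigoryan and Sargsyan, see \cite{GSa}. For the trigonometric system the closest result known to us is due to Grigoryan and Galoyan \cite{GG}. They found an integrable function and one choice of signs for which the partial sums of the resulting series are dense in $L^p$, $0<p<1$. Avetisyan, Grigoryan and Ruzhansky \cite{AGR} obtained such results for a class of minimal systems, with the signs changed on a set of lower density zero. In these theorems $f$ is reached only along a subsequence of the partial sums.

Let $T=[-\pi,\pi)$ be the circle. The measure $\mes$, the integral $\int$ and the norms $\|\cdot\|_q$ on $T$ are normalized by $\mes T=1$. We denote by $L^0$ the set of real, a.e.\ finite, measurable functions on $T$. The functions $U$ and $f$ are always real, and the terms of a series are taken in the order of increasing frequency unless stated otherwise.

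We call a real sequence $(a_k)_{k\ge1}$ \emph{regular} if there are $C_0\ge1$ and numbers $\rho_k\ge0$ such that
\begin{equation}\label{regular}
\frac{\rho_k}{C_0}\le |a_k|\le C_0\rho_k,\qquad \rho_k\to0,\qquad \sum_{k=1}^\infty(\rho_k-\rho_{k+1})^2<\infty .
\end{equation}
For instance, $(a_k)$ is regular whenever $|a_k|$ is comparable to a sequence decreasing to zero. The signs of the $a_k$ are arbitrary.

\begin{thm}\label{main}
For regular sequences $(a_k)$ and $(b_k)$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\sum a_k^2=\infty$ and $\sum b_k^2=\infty$.
\item For every $f\in L^0$ there are sets $A,B\subset\N$ of density zero such that
\[
\sum_{k\in A}a_k\cos kx+\sum_{k\in B}b_k\sin kx=f(x)\quad\text{a.e.}
\]
\end{enumerate}
If the series $\sum(a_k\cos kx+b_k\sin kx)$ converges a.e., they are also equivalent to
\begin{enumerate}
\item[\upshape(iii)] For every $f\in L^0$ there are signs $\delta_k,\delta_k'\in\{-1,1\}$ such that
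\[
\sum_{k=1}^\infty(\delta_ka_k\cos kx+\delta_k'b_k\sin kx)=f(x)\quad\text{a.e.}
\]
\end{enumerate}
In {\upshape(iii)} one can take $\delta_k=\delta_k'=1$ outside a set of density zero.
\end{thm}

\begin{cor}\label{monotone}
Let $c_k\downarrow0$. Every $f\in L^0$ is the a.e.\ sum of a series $\sum_{k\ge1} c_k(\pm\cos kx\pm\sin kx)$ if and only if $\sum c_k^2=\infty$.
\end{cor}

\begin{cor}\label{singular}
Let $U\in L^1(T)$ and $xU(x)\in L^2(T)$. Every $f\in L^0$ can be obtained as an a.e.\ sum by changing the signs of the cosine and sine coefficients of $U$ if and only if neither the even part nor the odd part of $U$ belongs to $L^2$. An example is $U(x)=x^{-1/2}1_{(0,\pi)}(x)$.
\end{cor}

In \eqref{question} there is only one sign for each frequency. To treat this case, and the spaces $L^p$, put $N_1=1$, $N_j=2^{j!}$ $(j\ge2)$ and
\[
\varphi_k(x):=\begin{cases}\cos kx,& N_j\le k<N_{j+1},\ j \text{ even},\\ \sin kx,& N_j\le k<N_{j+1},\ j\text{ odd}.\end{cases}
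\]

\begin{thm}\label{explicit}
Let $c_k=\exp(-(\log k)^{1/3})$. Then $\sum_{k\ge1}c_k\varphi_k$ is the Fourier series of a function $U\in L^1(T)$, and it has the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $f\in L^0$ there are signs such that $\sum\pm c_k\varphi_k$ converges to $f$ a.e.
\item For every $0<p<1$ and $f\in L^p(T)$ there are signs such that $\sum\pm c_k\varphi_k$ converges to $f$ in $L^p$.
\item For every $0<p<1$ and $f\in L^p(T)$ some rearrangement of $\sum c_k\varphi_k$ converges to $f$ in $L^p$.
\end{enumerate}
Property {\upshape(a)} also holds for $c_k=k^{-1/2}$, and then $U\in L^q(T)$ for all $q<2$.
\end{thm}

The exponents are sharp. No function in $L^2$ has property (a). Property (b) is impossible for $p\ge1$, because convergence in $L^1$ determines the coefficients.

Let us describe the proof of Theorem \ref{main}. Sections 2 and 3 lead to the ``rounding'' lemma (Lemma \ref{rounding}): every real constant is a limit in measure of sums of distinct exponentials. By van der Waerden's theorem, a regular sequence nearly repeats its short patterns along long arithmetic progressions. Along such progressions the rounding lemma lets us imitate arbitrary real multipliers by keeping or omitting terms. This gives the ``multiplication'' lemma (Lemma \ref{multiplication}). If $g$ is the part of $f$ that is still to be represented, then some finite subseries is close to $gG$, where $G$ is a cosine polynomial whose $L^2$ norm lies between two absolute constants and whose signs are at our disposal. Subtracting it replaces $g$ by $g(1-G)$. The ``contraction'' lemma (Lemma \ref{contraction}) selects the signs so that the products of the factors $1-G$ tend to zero exponentially. These are products of Riesz type; for their use in representation problems see Kozma and Olevskii \cite{KO}. The rounding lemma gives no control in $L^p$, so parts (b) and (c) of Theorem \ref{explicit} need a separate construction. It is given in Section 4.

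We write $S_mh$ for the $m$th Fourier partial sum of $h$, and $S^*h:=\sup_m|S_mh|$. We use the Carleson--Hunt inequality \cite{Car,Hunt} and Kolmogorov's inequality \cite[Chapter VII]{Zyg}:
\begin{gather}
\|S^*h\|_2\le C_1\|h\|_2,\label{CH}\\
\int|S_mh|^p\le C_p\|h\|_1^p\qquad(0<p<1).\label{Kol}
\end{gather}
Van der Waerden's theorem \cite{vdW} says that, given a number of colours and a length, every colouring of a sufficiently long arithmetic progression contains a monochromatic progression of that length. The Fej\'er kernel
\[
F_J(x):=1+2\sum_{k=1}^{J-1}\Bigl(1-\frac kJ\Bigr)\cos kx
\]
satisfies $0\le F_J(x)\le\pi^2/(Jx^2)$ on $T$. The notation $g\approx_\epsilon h$ means $\mes\{|g-h|>\epsilon\}\le\epsilon$. This relation is preserved by the substitution $x\mapsto qx$, $q\in\N$. The letter $C$ denotes absolute constants.

\section{A Logarithmic Lemma}

Let
\[
\ell(x):=\log|1-e^{ix}|=-\sum_{m=1}^\infty\frac{\cos mx}{m},
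\]
where the series converges in $L^2$. If $a,b\in\N$ and $a/b=a'/b'$ in lowest terms, then Parseval's identity gives
\begin{equation}\label{gcd}
\int \ell(ax)\ell(bx)=\frac{\pi^2}{12\,a'b'}\le\frac1{a'b'} .
\end{equation}
Although $\ell$ has mean zero, a positive combination of its dilates can be negative on most of $T$.

\begin{lem}\label{log}
For every $\epsilon>0$ there are $J\ge2$ and positive numbers $w_1,\dots,w_{J-1}$ such that
\[
\mes\Bigl\{x:\sum_{k=1}^{J-1}w_k\ell(kx)>-1\Bigr\}<\epsilon .
\]
\end{lem}

\begin{proof}
Let $N=\lceil 8\log J\rceil$. For any points $t_1,\dots,t_N\in T$ put $\lambda_k=N^{-1}\sum_s\cos kt_s$ and
\[
F(x):=\frac1{2N}\sum_{s=1}^N\bigl(F_J(x+t_s)+F_J(x-t_s)\bigr)=1+2\sum_{k=1}^{J-1}\Bigl(1-\frac kJ\Bigr)\lambda_k\cos kx .
\]
Then $F\ge0$, $\int F=1$, and in $L^2$
\[
\Phi(x):=2\sum_{k=1}^{J-1}\Bigl(1-\frac kJ\Bigr)\lambda_k\ell(kx)=\sum_{m=1}^\infty\frac{1-F(mx)}{m}.
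\]
We claim that, uniformly in the choice of the points,
\begin{equation}\label{Phi}
\Phi/\log J\to1\quad\text{in measure as } J\to\infty .
\end{equation}
Fix $0<\delta<1$. Split the sum over $m$ into $\Sigma_1+\Sigma_2+\Sigma_3$, according as $m\le J^{1-\delta}$, $J^{1-\delta}<m\le J^{1+\delta}$, or $m>J^{1+\delta}$.

Let $V$ be the set of points within distance $J^{-1+\delta/2}$ of some $\pm t_s$. Then $\int_{T\setminus V}F\le CJ^{-\delta/2}$. The set $E$ of those $x$ for which $mx\in V$ for some $m\le J^{1-\delta}$ has measure at most $CNJ^{-\delta/2}$, and
\[
\int_{T\setminus E}\ \sum_{m\le J^{1-\delta}}\frac{F(mx)}m\le CJ^{-\delta/2}\log J .
\]
Hence $\Sigma_1/\log J\to1-\delta$ in measure. Next, $\|1-F\|_1\le2$ gives $\|\Sigma_2\|_1\le4\delta\log J+2$.

In $\Sigma_3$ a frequency $n=km$ arises at most $d(n)\le C_\delta n^{\delta/4}$ times, where $d(n)$ is the number of divisors of $n$. By Parseval's identity and the Cauchy--Schwarz inequality,
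\[
\|\Sigma_3\|_2^2\le2\sum_{k<J}\ \sum_{m>J^{1+\delta}}\frac{d(km)}{m^2}\le C'_\delta J^{1+\delta/4}J^{(1+\delta)(-1+\delta/4)}\le C'_\delta J^{-\delta/4}.
\]
Thus $\limsup_J\mes\{|\Phi/\log J-1|>3\sqrt\delta\}\le4\sqrt\delta$, and \eqref{Phi} follows.

We apply \eqref{Phi} twice. Let $\Phi_0$ correspond to $t_1=\dots=t_N=0$, for which all $\lambda_k=1$. Let $\Phi_1$ correspond to points for which $\lambda_k<1/2$ for all $1\le k<J$. Such points exist: if the $t_s$ are independent and uniformly distributed, then by Hoeffding's inequality each of the $J-1$ events $\lambda_k\ge1/2$ has probability at most $e^{-N/8}\le1/J$. With these $\lambda_k$ we have
\[
\frac12\Phi_0(x)-\Phi_1(x)=\sum_{k=1}^{J-1}w_k\ell(kx),\qquad w_k:=\Bigl(1-\frac kJ\Bigr)(1-2\lambda_k)>0 .
\]
The left-hand side divided by $\log J$ tends to $-1/2$ in measure. So any sufficiently large $J$ will do.
\end{proof}

\section{The sums of distinct exponentials}

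For a finite set $B\subset\Z$ let $e_B(x):=\sum_{k\in B}e^{ikx}$. Such a polynomial is called an idempotent. Borodin and Konyagin \cite{BK} proved that nonzero polynomials with positive integer coefficients can tend to zero a.e. Gabdullin and Skvortsov \cite{GSk} obtained locally uniform convergence on $(0,2\pi)$. In a subseries each frequency is available only once, so we need all nonzero coefficients to be equal to $1$.

\begin{lem}\label{zero}
For every $\epsilon>0$ there is a nonzero idempotent $Z$ with $Z\approx_\epsilon0$.
\end{lem}

\begin{proof}
Take $J$ and $w_k$ from Lemma \ref{log} for $\epsilon/2$. For a large integer $n$ let $k_1,\dots,k_S$ be a list in which each $1\le k<J$ occurs $\lfloor nw_k\rfloor$ times. Thus $S\le n\sum w_k$. Choose distinct primes $p_1,\dots,p_S>\max(J,S)$ and set
\[
P:=p_1\cdots p_S,\qquad d_s:=\frac{k_sP}{p_s},\qquad Z(x):=\prod_{s=1}^S\ \sum_{j=0}^{p_s-1}e^{ijd_sx}.
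\]
The prime $p_s$ divides $d_r$ for $r\ne s$ and does not divide $d_s$. Hence the residue of $\sum_rj_rd_r$ modulo $p_s$ determines $j_s$. So the frequencies in the expanded product are distinct, and $Z$ is a nonzero idempotent.

Summing the geometric progressions we get, a.e.,
\[
\log|Z(x)|=\sum_{s=1}^S\ell(k_sPx)-\sum_{s=1}^S\ell(d_sx).
\]
The first sum differs from $n\sum_kw_k\ell(kPx)$ by a function of $L^2$ norm at most $J$. For $r\neq s$ the primes $p_r,p_s$ do not cancel in the fraction $d_s/d_r=k_sp_r/(k_rp_s)$. So by \eqref{gcd} the second sum has squared $L^2$ norm at most $S+\sum_{r\ne s}(p_rp_s)^{-1}\le S+1$. Consequently
\[
\Bigl\|\frac1n\log|Z(x)|-\sum_{k=1}^{J-1}w_k\ell(kPx)\Bigr\|_2\le\frac{J+\sqrt{S+1}}{n}\to0\qquad(n\to\infty).
\]
For large $n$ it follows that $|Z|\le e^{-n/2}\le\epsilon$ outside a set of measure at most $\epsilon$.
\end{proof}

The next statement is the ``rounding'' lemma.

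\begin{lem}\label{rounding}
For all $\epsilon,H>0$ there is $I\in\N$ with the following property. For every real $t$ with $|t|\le H$ there is a set of integers $B(t)\subset[-I,I]$ such that $e_{B(t)}\approx_\epsilon t$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the closure in measure of the set of idempotents. It is enough to show that every real constant belongs to $\mathcal E$. A common $I$ is then obtained from a finite $\epsilon/2$-net of $[-H,H]$.

Take $Z\approx_\delta0$ from Lemma \ref{zero}, with $0<\delta<1$. After multiplication by an exponential we may assume that its least frequency is $0$. Let $d$ be its largest frequency. Then
\[
Y_{-1}:=Z-1\qquad\text{and}\qquad Y_1(x):=Y_{-1}(x)\,Y_{-1}((d+1)x)
\]
are idempotents with positive frequencies. As $\delta\to0$ they tend in measure to $-1$ and $1$, respectively.

A polynomial with integer coefficients can be written as $\sum_{s=1}^S\sigma_se^{ik_sx}$, where $\sigma_s=\pm1$ and repetitions among the $k_s$ are allowed. If the integers $M_s$ grow fast enough, then the summands of $\sum_se^{ik_sx}Y_{\sigma_s}(M_sx)$ have disjoint spectra, so this sum is an idempotent. Letting $\delta\to0$, we see that every polynomial with integer coefficients belongs to $\mathcal E$.

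Finally, we use Kantorovich's integer version of the Bernstein polynomials \cite{Kan}. The polynomial $W=|Z|^2$ has integer coefficients and finitely many zeros. So $0<W<1$ outside a set of measure at most $\delta$. At such points
\[
\Bigl|t-\sum_{k=0}^n\Bigl\lfloor t\binom nk\Bigr\rfloor W^k(1-W)^{n-k}\Bigr|\le(n+1)\max(W,1-W)^n\to0 .
\]
The sums on the left have integer coefficients. Since $\delta$ is arbitrary and $\mathcal E$ is closed, $t\in\mathcal E$.
\end{proof}

\section{The subseries in $L^p$}

This section is used only for parts (b) and (c) of Theorem \ref{explicit}. Fix $0<p<1$. Let $c(s)=\exp(-(\log s)^{1/3})$ for $s\ge1$, let $c_k=c(k)$, and put
\[
U_A:=\sum_{k\in A}c_k\varphi_k
\]
for finite $A\subset\N$. The function $c$ is decreasing and convex, and
\begin{equation}\label{cprime}
s|c'(s)|=\tfrac13c(s)(\log s)^{-2/3}\qquad(s>1).
\end{equation}
Recall that $\int|\cdot|^p$ is subadditive. Also, a sequence that is bounded in $L^1$ and tends to zero in measure tends to zero in $L^p$.

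In the first lemma we add up dilates of a kernel by many primes, as in Kaufman's construction \cite{Kau}.

\begin{lem}\label{constant}
Fix $t>0$ and $D\in\N$. For all large integers $P$ there is a set
\[
E\subset\Pi:=\{Dl: P\le l\le2P^2\}
\]
such that the polynomials $W(x)=\sum_{k\in E}c_k\cos kx$ satisfy $\|W\|_1\le3t$, and $W\to-t/2$ in $L^p$ as $P\to\infty$.
\end{lem}

\begin{proof}
Let $M=\lfloor t/c(P)\rfloor$. Then $M\to\infty$ and $\log M\le2(\log P)^{1/3}$ for large $P$. By Chebyshev's estimate, $[P,2P]$ contains a set $\mathcal Q$ of $M$ primes. Put $L=P-1$ and
\[
E:=\{Djq: q\in\mathcal Q,\ 1\le j\le L\}.
\]
These numbers are distinct because $j<P$. Hence
\[
W(x)=\sum_{q\in\mathcal Q}K_q(Dqx),\qquad K_q(y):=\sum_{j=1}^Lc(Djq)\cos jy .
\]
Fix $q$ and write $d_j=c(Djq)$, $\Delta_j=d_j-d_{j+1}$ and $\eta=c(P)(\log P)^{-2/3}$. The sequence $\Delta_j$ is positive and decreasing, and $j\Delta_j\le\eta$ by \eqref{cprime}. For large $P$ we also have
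\[
d_L\le c(P(P-1))\le c(P)(\log P)^{-2}.
\]
With the Dirichlet kernel $\mathcal D_j(y)=\sin((j+\frac12)y)/(2\sin\frac y2)$, summation by parts gives
\begin{equation}\label{abel}
K_q+\frac{d_1}2=\sum_{j=1}^{L-1}\Delta_j\mathcal D_j+d_L\mathcal D_L .
\end{equation}
Positivity of the Fej\'er kernel implies $\|\mathcal D_1+\dots+\mathcal D_j\|_1\le2j$. A second summation by parts therefore bounds the $L^1$ norm of the sum in \eqref{abel} by $2\sum\Delta_j\le2d_1$. Since $\|\mathcal D_L\|_1\le C\log P$, we get $\|K_q\|_1\le3c(P)$ for large $P$. Thus $\|W\|_1\le3t$.

Let $0<|y|\le\pi$. In $\sum_j\Delta_j\sin((j+\frac12)y)$ the terms with $j\le1/|y|$ contribute at most $\sum 2j|y|\Delta_j\le2\eta$. In the remaining terms $\Delta_j\le\eta|y|$, so by summation by parts they contribute at most $C\eta$. Now \eqref{abel} gives
\[
\Bigl|K_q(y)+\frac{c(Dq)}2\Bigr|\le\frac{C\eta}{|y|}.
\]
Remove the points $x$ for which some $Dqx$, $q\in\mathcal Q$, is within $M^{-2}$ of $2\pi\Z$. They form a set of measure at most $1/M$. On the rest of $T$ the integral of $|W+\frac12\sum_qc(Dq)|$ is at most
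\[
CM\eta\log M\le Ct(\log P)^{-1/3}\to0 .
\]
Finally, $c(Dq)/c(P)\to1$ uniformly in $q\in\mathcal Q$, so $\sum_qc(Dq)\to t$. Hence $W\to-t/2$ in measure, and therefore in $L^p$.
\end{proof}

\begin{lem}\label{monomial}
Let $\psi(x)$ be $\cos nx$ or $\sin nx$ with $n\ge1$. Let $t\ne0$ be real, $\epsilon>0$ and $N\in\N$. There is a finite set $A\subset(N,\infty)$ such that
\[
\int|U_A-t\psi|^p\le\epsilon,\qquad\|U_A\|_1\le7|t| .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{constant} with $|t|$, $D=2n+1$ and $P=N_j$. Here $j$ is large, and it is even if $\psi$ is a cosine and odd otherwise. The sets $\Pi+n$ and $\Pi-n$ are disjoint and lie in $[N_j,N_{j+1})$. By the product formulas for sine and cosine there are signs $\sigma_+,\sigma_-$ such that
\begin{equation}\label{prod}
-2\sgn(t)W\psi=\sigma_+\sum_{k\in E}c_k\varphi_{k+n}+\sigma_-\sum_{k\in E}c_k\varphi_{k-n}.
\end{equation}
The left-hand side tends to $t\psi$ in $L^p$ and has $L^1$ norm at most $6|t|$. The right-hand side differs from $\sigma_+U_{E+n}+\sigma_-U_{E-n}$ by at most $\sum_{k\in\Pi}(c_{k-n}-c_{k+n})\le c(P)$, uniformly on $T$.

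Summation by parts gives $\|U_{\Pi\pm n}\|_1\le Cc(P)\log P\to0$. So a negative sign can be realized by passing to the complement. Put $A_\pm=E\pm n$ if $\sigma_\pm=1$, and $A_\pm=(\Pi\setminus E)\pm n$ if $\sigma_\pm=-1$. For $A=A_+\cup A_-$ the difference between $U_A$ and \eqref{prod} tends to zero in $L^1$. It remains to take $j$ large.
\end{proof}

\begin{lem}\label{Lp}
Let $g\in L^p(T)$ be real, $\epsilon>0$ and $N\in\N$. There is a finite set $A\subset(N,\infty)$ such that
\[
\int|g-U_A|^p\le\epsilon,\qquad\sup_m\int|S_mU_A|^p\le\int|g|^p+\epsilon .
\]
\end{lem}

\begin{proof}
Since $F_J\to0$ in $L^p$, the polynomials with mean zero are dense in $L^p$. Choose $r=\sum_{s=1}^dt_s\psi_s$ with $\int|g-r|^p\le\epsilon/3$, where $t_s\neq0$ and the $\psi_s$ are as in Lemma \ref{monomial}. Let $R=\sum|t_s|$.

For $K\in\N$ write $r$ as a sum of $Kd$ terms, by repeating $K$ times the list $t_1\psi_1/K,\dots,t_d\psi_d/K$. Apply Lemma \ref{monomial} to these terms in turn, with error $\epsilon/(3Kd)$, placing each set to the right of $N$ and of the preceding sets. Let $A$ be the union. Then $\int|r-U_A|^p\le\epsilon/3$, which gives the first inequality.

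A partial sum of $U_A$ is the sum of four functions: a multiple $\lambda r$ with $0\le\lambda\le1$; a function bounded by $R/K$; some of the approximation errors; and a partial sum of one polynomial of $L^1$ norm at most $7R/K$. By \eqref{Kol},
\[
\int|S_mU_A|^p\le\int|g|^p+\frac{2\epsilon}3+(1+7C_p)\Bigl(\frac RK\Bigr)^p .
\]
A large $K$ gives the second inequality.
\end{proof}

\section{Multiplication, contraction and the proofs of the main theorems}

In this section we consider polynomials
\begin{equation}\label{G}
G(x)=\sum_{s=1}^S\xi_s\gamma_s\cos m_sx,\qquad \frac1{96}\le\sum_{s=1}^S\gamma_s^2\le\frac1{48},
\end{equation}
where $m_1<\dots<m_S$ are positive integers, $\gamma_s>0$ and $\xi_s=\pm1$. We start with the ``multiplication'' lemma.

\begin{lem}\label{multiplication}
Let $(a_k)$ be regular and $\sum a_k^2=\infty$. Let either $\tau=\cos$ and $g\in L^0$ be even, or $\tau=\sin$ and $g\in L^0$ be odd. Given $0<\epsilon<1$ and $N\in\N$, there are $m_s>N$ and $\gamma_s$ as in \eqref{G} with the following property. For every choice of the signs $\xi_s$ there is a finite set of integers $A\subset(N,\infty)$ such that
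\begin{equation}\label{density}
\#(A\cap[1,X])\le\epsilon X\qquad(X\ge1),
\end{equation}
and the polynomial $Q(x)=\sum_{k\in A}a_k\tau(kx)$ satisfies
\begin{equation}\label{QG}
|Q-gG|\le\epsilon,\qquad S^*Q\le|g|\,S^*G+\epsilon
\end{equation}
outside a set of measure at most $\epsilon$.
\end{lem}

\begin{proof}
Let $\rho_k$ and $C_0$ be as in \eqref{regular}. Put $\omega=1$ if $\tau=\cos$ and $\omega=-i$ if $\tau=\sin$, so that $\tau(kx)=\RE(\omega e^{ikx})$. Let $\Lambda=3C_1/\sqrt\epsilon\ge1$ and $\delta=\epsilon/(4\Lambda)$. By \eqref{CH}, every polynomial $H$ satisfies
\begin{equation}\label{cheb}
\mes\{S^*H>\Lambda\|H\|_2\}\le\epsilon/9 .
\end{equation}

\textbf{The parameters.}
Choose a real trigonometric polynomial $r\approx_{\delta/2}g$ of the same parity as $g$. Then
\[
r(x)=\omega\sum_{|j|\le n}r_je^{ijx}\qquad\text{with real } r_j .
\]
By Lemma \ref{rounding} there is $I\in\N$ such that for all $|t|\le2C_0\max_j|r_j|$ we have sets $B(t)\subset[-I,I]$ with
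\[
e_{B(t)}\approx_{\delta'}t,\qquad\delta':=\frac{\delta}{4C_0(2n+1)} .
\]
Put $\eta=\delta/\sqrt{(2n+1)(2I+1)}$. Divide the set
\[
\Omega:=\bigl\{(u_j)_{|j|\le n}\in\mathbb R^{2n+1}:(2C_0)^{-1}\le|u_j|\le2C_0\bigr\}
\]
into finitely many cells of diameter at most $\eta$ in the maximum norm. We regard the cells as colours. By van der Waerden's theorem there is $L$ such that, for any integer $k$, every colouring of the multiples of $2n+1$ in $[k+n,k+L-n]$ contains a monochromatic progression of length $2I+1$.

\textbf{The repeated pattern.}
Let $\mathcal K$ be the set of $k$ such that $\rho_k>0$ and $\rho_k/2\le\rho_l\le2\rho_k$ for $k\le l\le k+L$. If $k\notin\mathcal K$, then
\[
\rho_k\le2\sum_{l=k}^{k+L-1}|\rho_l-\rho_{l+1}|,
\]
and the right-hand side is square summable in $k$. Hence $\sum_{k\in\mathcal K}\rho_k^2=\infty$.

For $k\in\mathcal K$ and $k+n\le m\le k+L-n$ the vector $(a_{m+j}/\rho_k)_{|j|\le n}$ belongs to $\Omega$. We colour $m$ by its cell. This yields a monochromatic progression
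\[
m(k)+lq(k)\quad(|l|\le I),\qquad 2n+1\le q(k)\le L .
\]
Fix an integer $D\ge(L+1)/\epsilon$. There are finitely many possibilities for $q(k)$, for the colour of the progression, and for the residue of $k$ modulo $D$. So all three are constant on a set $\mathcal K'\subset\mathcal K$ with $\sum_{k\in\mathcal K'}\rho_k^2=\infty$. Let $q$ be the common difference, and let $u$ be a point of the common cell.

Choose $k_1<\dots<k_S$ in $\mathcal K'$ such that $k_1>\max(N,D)$,
\begin{equation}\label{small}
(L+1)\sup_{k\ge k_1}|a_k|\le\epsilon/4,
\end{equation}
and $1/96\le\sum_s\rho_{k_s}^2\le1/48$. This is possible because $\rho_k\to0$. Put $\gamma_s=\rho_{k_s}$ and $m_s=m(k_s)$. By construction,
\begin{equation}\label{pattern}
|a_{m_s+lq+j}-\gamma_su_j|\le\eta\gamma_s\qquad(|j|\le n,\ |l|\le I).
\end{equation}
All the indices in \eqref{pattern} lie in the window $[k_s,k_s+L]$. They are distinct because $q\geq2n+1$. The windows are disjoint because $D>L$.

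\textbf{The subseries.}
For $\sigma=\pm1$ define
\[
B_\sigma:=\bigcup_{|j|\le n}\bigl(j+qB(\sigma r_j/u_j)\bigr),\qquad R_\sigma(x):=\sum_{|j|\le n}u_je^{ijx}e_{B(\sigma r_j/u_j)}(qx).
\]
The choice of $\delta'$ gives $\omega R_\sigma\approx_{\delta/2}\sigma r$. Hence
\[
\Delta_\sigma:=\omega R_\sigma-\sigma g\approx_\delta0 .
\]
Given the signs $\xi_s$, let $A=\bigcup_s(m_s+B_{\xi_s})$. Since $k_s\ge sD$, at most $X/D$ windows meet $[1,X]$. This proves \eqref{density}.

By \eqref{pattern},
\[
\sum_{k\in m_s+B_{\xi_s}}a_ke^{ikx}=\gamma_se^{im_sx}R_{\xi_s}(x)+\sum_{k\in m_s+B_{\xi_s}}\alpha_ke^{ikx},\qquad|\alpha_k|\le\eta\gamma_s .
\]
Put
\[
H_\sigma(x):=\sum_{s:\,\xi_s=\sigma}\gamma_se^{im_sx}\quad(\sigma=\pm1),\qquad H_0(x):=\sum_{k\in A}\alpha_ke^{ikx}.
\]
Then $\|H_{\pm1}\|_2\le1$ and $\|H_0\|_2^2\le(2n+1)(2I+1)\eta^2\sum\gamma_s^2\le\delta^2$. Multiplying by $\omega$, taking real parts and summing over $s$, we obtain
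\[
Q=gG+\RE\bigl(\Delta_1H_1+\Delta_{-1}H_{-1}+\omega H_0\bigr).
\]
If we sum over the first few windows only, the same identity holds with $Q$, $G$, $H_{\pm1}$ and $H_0$ replaced by partial sums of these polynomials.

By \eqref{cheb}, outside a set of measure at most $\epsilon/3+2\delta<\epsilon$ we have
\[
|\Delta_{\pm1}|\le\delta,\qquad S^*H_{\pm1}\le\Lambda,\qquad S^*H_0\le\Lambda\delta .
\]
There the error term in each of these identities is at most $3\Lambda\delta=3\epsilon/4$. An incomplete window contributes at most $\epsilon/4$ by \eqref{small}. This proves \eqref{QG}.
\end{proof}

The ``contraction'' lemma chooses the signs. Let $\theta:=1-1/4608$.

\begin{lem}\label{contraction}
Let $h>0$ be bounded and measurable. There is $N(h)$ such that, for any $m_s>N(h)$ and $\gamma_s$ as in \eqref{G}, some choice of the signs $\xi_s$ gives
\[
\int\bigl(h\,|1-G|\bigr)^{1/2}\le\theta\int h^{1/2}.
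\]
\end{lem}

\begin{proof}
For all real $t$,
\[
\frac{|1-t|^{1/2}+|1+t|^{1/2}}2\le1-\frac{t^2}8+t^4 .
\]
For $|t|\le1$ this follows from the binomial series. For $|t|\ge1$ the left-hand side is at most $|t|^{1/2}\le1+\frac78t^4$.

Take independent symmetric signs and fix $x$. The random variable $G(x)$ is symmetric. Its variance is $v(x)=\sum\gamma_s^2\cos^2m_sx\le1/48$, and its fourth moment is at most $3v(x)^2$. Therefore
\[
\mathbb E\,|1-G(x)|^{1/2}\le1-\frac{v(x)}8+3v(x)^2\le1-\frac{v(x)}{16}.
\]
By the Riemann--Lebesgue lemma there is $N(h)$ such that $\int h^{1/2}\cos^2mx\ge\frac13\int h^{1/2}$ for $m>N(h)$. Then $\int h^{1/2}v\ge\frac1{288}\int h^{1/2}$. So the required inequality holds on average over the signs.
\end{proof}

\medskip\noindent
\textit{Proof of Theorem \ref{main}.}
Assume (i). We represent the even part of $f$ by a cosine subseries and the odd part by a sine subseries. Thus it is enough to consider $(a_k)$, $\tau$ and $g$ as in Lemma \ref{multiplication}, and to find a set $A$ of density zero with $\sum_{k\in A}a_k\tau(kx)=g(x)$ a.e.

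Put $\epsilon_n=\theta^{2n}$, $g_0=g$, $h_0=1$ and $M_0=1$. Suppose that $g_{n-1}$, $h_{n-1}$ and $M_{n-1}$ are defined. Apply Lemma \ref{multiplication} to $g_{n-1}$, $\epsilon_n$ and an integer $N\ge\max(M_{n-1},N(h_{n-1}))$. Choose the signs by Lemma \ref{contraction} for $h_{n-1}$. We obtain $G_n$, $A_n$, $Q_n$ and an exceptional set $E_n$ with $\mes E_n\le\epsilon_n$. Take an integer $M_n>M_{n-1}$ with $A_n\subset(M_{n-1},M_n]$, and set
\[
g_n:=g_{n-1}-Q_n,\qquad h_n:=h_{n-1}|1-G_n|+\epsilon_n .
\]
Then $g_n$ has the same parity as $g$, and $h_n$ is positive and bounded. So the construction can be continued.

From $\int h_n^{1/2}\le\theta\int h_{n-1}^{1/2}+\theta^n$ we get $\int h_n^{1/2}\le(n+1)\theta^n$. Hence $\sum_n\int(nh_{n-1})^{1/2}<\infty$. Also $\mes\{S^*G_n>n\}\le C_1^2/n^2$ by \eqref{CH}, and $\sum\epsilon_n<\infty$. Therefore for a.e.\ $x$ we have $nh_{n-1}(x)\to0$, and there is $n_0$ such that
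\[
x\notin E_n\quad\text{and}\quad S^*G_n(x)\le n\qquad(n>n_0).
\]
Fix such a point at which $g$ is finite. By \eqref{QG},
\[
|g_n(x)|\le|g_{n-1}(x)|\,|1-G_n(x)|+\epsilon_n\qquad(n>n_0).
\]
Put $\lambda=\max(1,|g_{n_0}(x)|/h_{n_0}(x))$. Comparing with the recursion for $h_n$, we get $|g_n(x)|\le\lambda h_n(x)$ for all $n\ge n_0$. Let $A=\bigcup_nA_n$. If $n>n_0$ and $M_{n-1}<X\le M_n$, then by \eqref{QG}
\[
\begin{split}
\Bigl|g(x)-\sum_{k\in A,\ k\le X}a_k\tau(kx)\Bigr|&\le|g_{n-1}(x)|+S^*Q_n(x)\\
&\le\lambda(n+1)h_{n-1}(x)+\epsilon_n\to0 .
\end{split}
\]
Each $A_n$ is finite. So by \eqref{density} the upper density of $A$ is at most $\sum_{n>n_1}\epsilon_n$ for every $n_1$, and hence it is zero. This proves (ii).

Suppose in addition that the full series converges a.e.\ to a function $U$. Apply (ii) to $(U-f)/2$, and put $\delta_k=1-2\cdot1_A(k)$ and $\delta'_k=1-2\cdot1_B(k)$. This gives (iii), with the signs changed on a set of density zero.

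Conversely, let $\sum a_k^2<\infty$, and let $f$ have a representation as in (ii) or (iii). Adding the series at $x$ and at $-x$, we see that the even part of $f$ is the a.e.\ sum of a cosine series with square summable coefficients. So it belongs to $L^2$, and not every $f\in L^0$ is represented. If $\sum b_k^2<\infty$, the same argument applies to the odd part.
\qed

\medskip\noindent
\textit{Proof of Corollaries \ref{monotone} and \ref{singular}.}
A sequence $c_k\downarrow0$ is regular, and $\sum c_k(\cos kx+\sin kx)$ converges for $x\ne0$ by Dirichlet's test. This gives Corollary \ref{monotone}.

In Corollary \ref{singular} we have $(1-e^{ix})U\in L^2$. So $(a_k-a_{k+1})$ and $(b_k-b_{k+1})$ are square summable. Hence $(a_k)$ and $(b_k)$ are regular, with $\rho_k=|a_k|$ and $\rho_k=|b_k|$ respectively. The function $U$ is square integrable away from $0$. By Carleson's theorem and the localization principle its Fourier series converges a.e. Now apply Theorem \ref{main}; the constant term can be absorbed in $f$.
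\qed

\medskip\noindent
\textit{Proof of Theorem \ref{explicit}.}
Write $c_k\varphi_k(x)=a_k\cos kx+b_k\sin kx$. For both choices of $(c_k)$ we have $c_k\log k\to0$, $\sum c_k/k<\infty$ and $\sum_jc_{N_j}\log N_j<\infty$. It follows that
\[
\sum_k\bigl(|a_k-a_{k+1}|+|b_k-b_{k+1}|\bigr)\log(k+1)<\infty .
\]
By summation by parts the series converges at every $x\ne0$ and in $L^1$. So it is the Fourier series of its sum $U$. If $c_k=k^{-1/2}$, then the variations of $(a_k)$ and $(b_k)$ on $[K,\infty)$ are at most $CK^{-1/2}$. Splitting the series at $K\asymp1/|x|$ gives $|U(x)|\le C|x|^{-1/2}$, so $U\in L^q$ for all $q<2$.

In both cases $(a_k)$ and $(b_k)$ are regular and not square summable. Moreover, $a_kb_k=0$ for every $k$, so only one of the two signs in Theorem \ref{main}(iii) matters at each frequency. This proves (a).

For (b) put $g_0=(U-f)/2$. Given $g_{n-1}$, apply Lemma \ref{Lp} to it with $\epsilon=2^{-n}$, choosing the set $A_n$ to the right of all the preceding sets. Put $g_n=g_{n-1}-U_{A_n}$. Then $\int|g_n|^p\le2^{-n}$, and $\sup_m\int|S_mU_{A_n}|^p\le3\cdot2^{-n}$ for $n\ge2$. So the subseries over $A=\bigcup A_n$ converges to $g_0$ in $L^p$. Consequently $\sum(1-2\cdot1_A(k))c_k\varphi_k$ converges in $L^p$ to $U-2g_0=f$.

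For (c) start with $g_0=f$. At step $n$ first write down the term $c_k\varphi_k$ with the least unused index. Then apply Lemma \ref{Lp} to $g_{n-1}-c_k\varphi_k$, with $\epsilon=2^{-n}$ and with $N$ larger than all indices used so far. Write down the terms of $U_{A_n}$ in increasing order, and let $g_n$ be the new remainder. Every term is used exactly once. Since $c_k\to0$, the same estimates show that this rearrangement converges to $f$ in $L^p$.
\qed

\begin{thebibliography}{99}

\bibitem{AGR} Z. Avetisyan, M. Grigoryan and M. Ruzhansky, \emph{Elements (functions) that are universal with respect to a minimal system}, arXiv:2306.11156.

\bibitem{BK} P. A. Borodin and S. V. Konyagin, \emph{Convergence to zero of exponential sums with positive integer coefficients and approximation by sums of shifts of a single function on the line}, Anal. Math. \textbf{44} (2018), 163--183.

\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

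\bibitem{GSk} M. R. Gabdullin and Yu. Skvortsov, \emph{Uniformly vanishing trigonometric polynomials with positive integer coefficients}, arXiv:2612.20794.

\bibitem{GO} S. Galstyan and R. I. Ovsepian, \emph{Trigonometric series with rapidly decreasing coefficients}, Sb. Math. \textbf{187} (1996), 1577--1600.

\bibitem{Gri} M. Grigoryan, \emph{On universal functions with respect to the classical systems}, Trans. A. Razmadze Math. Inst. \textbf{180} (2026), 317--324.

\bibitem{GG} M. G. Grigoryan and L. N. Galoyan, \emph{Functions universal with respect to the trigonometric system}, Izv. Math. \textbf{85} (2021), 241--261.

\bibitem{GSa} M. G. Grigoryan and A. A. Sargsyan, \emph{The structure of universal functions for $L^p$-spaces, $p\in(0,1)$}, Sb. Math. \textbf{209} (2018), 35--55.

\bibitem{Hunt} R. A. Hunt, \emph{On the convergence of Fourier series}, Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, Carbondale, 1968, 235--255.

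\bibitem{IM} O. S. Ivashev-Musatov, \emph{On the coefficients of trigonometric null series} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{21} (1957), 559--578.

\bibitem{Kan} L. V. Kantorovich, \emph{Some remarks on the approximation of functions by polynomials with integer coefficients} (Russian), Izv. Akad. Nauk SSSR (1931), no. 9, 1163--1168.

\bibitem{Kau} R. Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{Kon} S. V. Konyagin, \emph{Limits of indeterminacy of trigonometric series}, Math. Notes \textbf{44} (1988), 910--920.

\bibitem{KO} G. Kozma and A. Olevskii, \emph{Menshov representation spectra}, J. Anal. Math. \textbf{84} (2001), 361--393.

\bibitem{Men} D. Menchoff, \emph{Sur la repr\'esentation des fonctions mesurables par des s\'eries trigonom\'etriques}, Mat. Sb. \textbf{9(51)} (1941), 667--692.

\bibitem{TO} A. A. Talalyan and R. I. Ovsepian, \emph{The representation theorems of D. E. Men'shov and their impact on the development of the metric theory of functions}, Russian Math. Surveys \textbf{47} (1992), no. 5, 13--47.

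\bibitem{vdW} B. L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge Univ. Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
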